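\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{The Howland-Kato Commutator Problem:\\ where Kato's conjecture holds, and what replaces it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kato's conjectured description of the pairs $\{f,g\}$ with $i[f(P),g(Q)]\ge0$ was recently disproved. We determine exactly the functions $f$ for which it nevertheless gives all $g$. The answer rests on two inequalities, valid for every non-zero positive commutator, between the width of analyticity of each function and a decay index of the other. When $f'$ and $g'$ are log-concave these inequalities are also sufficient, up to a universal constant which tends to one in the semiclassical limit. For log-concave representing measures and thin strips they are sufficient with no constant at all.
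\end{abstract}

\section{Introduction}

Let $Q$ be multiplication by $x$ and $P=-i\,d/dx$ in $L^2(\R)$. Prompted by an example of Howland \cite{JSH}, Kato \cite{TK} asked which bounded real functions make
$$K=i[f(P),g(Q)]$$
a non-negative operator. If $K\ge0$ and $K\ne0$, then after a common change of sign both functions agree a.e.\ with increasing, absolutely continuous ones. This is due to Herbst and Kriete \cite{HK} and to Froese and Herbst \cite[Theorem 1.1]{FH}. Accordingly, \emph{$f$ and $g$ will always be bounded, increasing, absolutely continuous and non-constant}. For such functions $K\neq0$ \cite{TK}, and we call $g$ a \emph{partner} of $f$ if $K\ge0$. This relation is symmetric.

For $a>0$ put $\hat a=\pi/2a$ and $S_a=\{|\im z|<a\}$. The class $K_a$ consists of the bounded real functions on $\R$ which continue analytically to $S_a$ with $\im f(z)\im z\ge0$. Kato proved that $f\in K_a$ if and only if
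\begin{equation}\label{rep}
f(\xi)=\int\tanh\hat a(\xi-p)\,d\mu(p)+\text{const}
\end{equation}
with $\mu$ a finite positive measure, and that $f\in K_a$ and $g\in K_{\hat a}$ are always partners. Let $r(f)$ be the largest $a$ with $f\in K_a$, or $0$ if there is none. Kato's sufficient condition is then $r(f)r(g)\ge\pi/2$.

\begin{conjecture}[Kato conjecture]
If $f$ and $g$ are partners, then $r(f)r(g)\ge\pi/2$.
\end{conjecture}

The conjecture was verified in \cite{HK,FH} under assumptions of exponential decay. The strongest such result, \cite[Theorem 1.4]{FH}, says that all partners of $f$ lie in $K_b$ if $\int f'(\xi)e^{2s\xi}d\xi<\infty$ for every $s\in(0,b)$. On the other hand, Frank and Ivanisvili \cite{FI} have disproved the conjecture by showing that $\arctan$ is its own partner. This raises two questions. For which $f$ is Kato's list of partners complete? And what should take the place of the condition $r(f)r(g)\geq\pi/2$?

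Our answers involve one more number. For a non-zero finite positive measure $\mu$, let $\sigma(\mu)\in[0,\infty]$ be the infimum of those $s>0$ for which there are $\ell,M>0$ with
\begin{equation}\label{index}
\mu([\xi,\xi+\ell])\le Me^{2s|\xi-\eta|}\mu([\eta,\eta+\ell])\qquad\text{for all }\xi,\eta\in\R.
\end{equation}
Put $\sigma(f)=\sigma(f'd\xi)$. Thus $2\sigma(f)$ is the fastest exponential rate at which $f'$ rises or falls over arbitrarily long intervals, wherever these lie. For example $\tanh s\xi$ has index $s$ and $\arctan$ has index $0$. If $r(f)>0$, then $r(f)\sigma(f)\le\pi/2$ (Lemma \ref{indexlemma}). The first question has a complete answer.

\begin{theorem}\label{range}
Suppose $f$ has at least one partner. The following are equivalent.
\begin{enumerate}
\item[(a)] The Kato conjecture holds for $f$ and each of its partners.
\item[(b)] For some $b$, the partners of $f$ are exactly the non-constant members of $K_b$.
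\item[(c)] $r(f)\sigma(f)=\pi/2$.
\end{enumerate}
When they hold, $b=\sigma(f)$.
\end{theorem}

In terms of (\ref{rep}), condition (c) says that $\sigma(\mu)\ge\hat a$ for $a=r(f)$. It holds whenever the support of $\mu$ omits arbitrarily long intervals, as for $\mu=\sum n^{-2}(\delta_{n^2}+\delta_{-n^2})$, where $f'$ has no exponential moment. It fails for $d\mu=e^{-2s|p|}dp$ with any $s<\hat a$, and it fails for Howland's function $\arctan(\xi/2)$.

Theorem \ref{range} is deduced in Section 5 from the next two results. The first, proved in Section 3, is the necessary condition which we propose in place of Kato's.

\begin{theorem}\label{necessary}
If $f$ and $g$ are partners, then
\begin{equation}\label{crossed}
\sigma(f)\le r(g)\qquad\text{and}\qquad\sigma(g)\le r(f).
\end{equation}
\end{theorem}

This contains the theorem of \cite{FH} quoted above, because $\sigma(f)<s$ forces $\int f'e^{2s\xi}d\xi=\infty$. The second result, proved in Section 5, shows that the bound $\sigma(f)$ is exact for every $f$ in a Kato class.

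\begin{theorem}\label{onesided}
Let $r(f)>0$ and $b>\sigma(f)$. There is a $\delta>0$ such that every $g\in K_b$ with $|g''|\le\delta g'$ on $\R$ is a partner of $f$. The infimum of $r(g)$ over all partners of $f$ equals $\sigma(f)$.
\end{theorem}

We turn to the second question. The derivative of Kato's basic function $\tanh$ is log-concave. Among all pairs with this property, (\ref{crossed}) decides positivity up to a universal constant. In the next two theorems $\Gamma:(0,\infty]\to[1,\infty)$ is a fixed bounded function, constructed in Section 6, such that
$$\lim_{t\to0}\Gamma(t)=\lim_{t\to\pi/2}\Gamma(t)=1,\qquad\Gamma(t)=1\ \text{ for }t\ge\pi/2 .$$

\begin{theorem}\label{logconcave}
Suppose $f'$ and $g'$ are log-concave, and put
$$R=\min\Big\{\frac{r(g)}{\sigma(f)},\ \frac{r(f)}{\sigma(g)}\Big\}.$$
If $K\ge0$, then $R\ge1$. If $R\ge\Gamma(\sigma(f)\sigma(g))$, then $K\ge0$.
\end{theorem}

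Replacing $P$ by $\hbar P$ divides $R$ by $\hbar$, so the theorem locates the value of $\hbar$ at which positivity is lost. As an illustration take
\begin{equation}\label{T}
T_\epsilon(x)=\int_0^x(\cosh t)^{-2\epsilon}dt,\qquad0<\epsilon\le1/2 .
\end{equation}
We have $\operatorname{Re}T_\epsilon'>0$ in $S_{\pi/2}$, and $T_\epsilon'$ blows up at $i\pi/2$. Hence $r(T_\epsilon)=\pi/2$, while $\sigma(T_\epsilon)=\epsilon$. Kato's conjecture predicts that $i[T_\epsilon(\hbar P),T_\epsilon(Q)]\ge0$ only for $\hbar\le\pi/2$. In fact positivity holds for $\hbar\le(1-o(1))\pi/(2\epsilon)$ as $\epsilon\to0$, and it fails for $\hbar>\pi/(2\epsilon)$.

The sufficiency in Theorem \ref{logconcave} comes from a criterion which needs no concavity. Both theorems are proved in Section 6.

\begin{theorem}\label{criterion}
Suppose $|f''|\le2\sigma f'$ and $|g''|\le2\tau g'$ on $\R$, where $\sigma,\tau>0$. If
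$$r(g)\ge\Gamma(\sigma\tau)\,\sigma\qquad\text{and}\qquad r(f)\ge\Gamma(\sigma\tau)\,\tau,$$
then $K\ge0$.
\end{theorem}

If log-concavity is imposed on the measures in (\ref{rep}) and the strips are thin, the constant disappears. This is shown in Section 7.

\begin{theorem}\label{exact}
There is a $\delta>0$ with the following property. Suppose $0<r(f)r(g)\le\delta$, and suppose the measures which represent $f$ in $K_{r(f)}$ and $g$ in $K_{r(g)}$ have log-concave densities. Then $K\ge0$ if and only if (\ref{crossed}) holds.
\end{theorem}

We do not obtain a description of all pairs. In particular (\ref{crossed}) is empty when both indices vanish, and our sufficient conditions do not recover the example of \cite{FI}. We also do not know whether Theorem \ref{exact} remains true for $\delta<r(f)r(g)<\pi/2$.

Some of the tools are borrowed. The index $\sigma$ is an additive analogue of the Matuszewska indices \cite{BGT}. The proof of Theorem \ref{necessary} localizes the complex translations used in \cite{FH}. Formula (\ref{form}) is the Born--Jordan form of the commutator (see \cite{GN}). The norm in Section 6 is a weighted modulation norm, and Lemma \ref{norm} is a version, with uniform constants, of standard facts about such norms \cite{G}.

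\section{Kato classes and the index}

We write $\hat\psi$ for the unitary Fourier transform, and $A\asymp B$ if $A/B$ lies between two positive constants. Let
$$\rho_a(x)=\frac a2\sech^2ax,\qquad\varphi(\lambda)=\frac{\lambda}{\sinh\lambda},\qquad\text{so that}\quad\int\rho_a(x)e^{i\lambda x}dx=\varphi(\hat a\lambda).$$
The antiunitary map $J\psi=\overline{\hat\psi}$ interchanges $P$ and $Q$. Hence for bounded real $u,v$,
\begin{equation}\label{J}
J\,i[u(P),v(Q)]\,J^{-1}=i[v(P),u(Q)].
\end{equation}
Conjugation by $e^{ipQ}$ or $e^{iqP}$ translates $f$ or $g$. So partners remain partners when either is convolved with a non-zero finite positive measure. The dilation $\{f,g\}\mapsto\{f(c\,\cdot),g(\cdot/c)\}$ is also unitarily implemented.

Suppose $u'\in L^1$, and $v$ is smooth and bounded with bounded derivatives. By \cite[Lemma 3.3]{HK} and linearity, $i[u(P),v(Q)]$ has the kernel
\begin{equation}\label{kernel}
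k_u(x-y)\int_0^1v'(tx+(1-t)y)\,dt,\qquad k_u(s)=\frac1{2\pi}\int e^{ips}u'(p)\,dp .
\end{equation}
If $v'(x)=\int V(\lambda)e^{i\lambda x}d\lambda$ with $V\in L^1$, it follows that for Schwartz functions $\psi$
\begin{equation}\label{form}
(\psi,i[u(P),v(Q)]\psi)=\int u'(p)\int\!\!\int_0^1V(\lambda)\,\overline{\hat\psi(p+t\lambda)}\,\hat\psi(p-(1-t)\lambda)\,dt\,d\lambda\,dp .
\end{equation}

Let $f\in K_a$ and $0<y\le\beta a$ with $\beta<1$. From (\ref{rep}) and the inequalities $\cosh x\,|\cos t|\le|\cosh(x+it)|\le\cosh x$ we obtain
\begin{equation}\label{harnack}
\begin{gathered}
|f''(\xi)|\le2\hat af'(\xi),\qquad|f'(\xi\pm iy)|+a|f''(\xi\pm iy)|\le C_\beta f'(\xi),\\
\im f(\xi+iy)\ge\frac{\sin2\hat ay}{2\hat a}f'(\xi).
\end{gathered}
\end{equation}
The first inequality shows that $r(f)<\infty$. We will also use that $K_a$ is closed under uniformly bounded pointwise limits. This follows from weak compactness of the measures in (\ref{rep}); see \cite[Section 4]{FH}.

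Suppose that $d\mu=m(p)dp$ in (\ref{rep}), with $m$ bounded. Then $k_f(s)=\pi^{-1}\varphi(as)\int e^{ips}m(p)dp$, and (\ref{kernel}) gives Kato's identity
\begin{equation}\label{kato}
i[f(P),\tanh aQ]=2a\,\sech(aQ)\,m(P)\sech(aQ).
\end{equation}
If $a<r(f)$, this applies with $2a\,m(\xi)=\im f(\xi+ia)$. To see this, take the Fourier transform of $\im f(\xi+ia)=\frac12\int_{-a}^af'(\xi+iy)dy$. In that case $m$ is real analytic, and by (\ref{harnack}) there is a $c>0$ with
\begin{equation}\label{lower}
i[f(P),\tanh aQ]\ge c\,\sech(aQ)f'(P)\sech(aQ).
\end{equation}
Finally, integration by parts gives
\begin{equation}\label{smooth}
(\rho_a*g)(x)=\frac12\int\tanh a(x-q)\,g'(q)\,dq+\text{const}.
\end{equation}

A positive integrable function $F$ is a \emph{weight of rate $s$}, with constant $M$, if $F(\xi)\le Me^{2s|\xi-\eta|}F(\eta)$ for all $\xi,\eta$. Such a function tends to zero at infinity.

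\begin{lemma}\label{indexlemma}
(i) If $f$ is given by (\ref{rep}), then $\sigma(f)$ is the infimum of the $s$ for which $f'$ is a weight of rate $s$, and $\sigma(f)=\min\{\hat a,\sigma(\mu)\}$.

(ii) If $\mu$ has a log-concave density $m$, then $\sigma(\mu)=\frac12\|m'/m\|_\infty>0$. The norm is read as $\infty$ if $m$ vanishes somewhere.
\end{lemma}

\begin{proof}
(i) By (\ref{harnack}), $f(\xi+\ell)-f(\xi)\asymp f'(\xi)$ for each $\ell$. This gives the first statement and $\sigma(f)\le\hat a$. We also have
$$f'(\xi)\asymp\int e^{-2\hat a|\xi-p|}d\mu(p),\qquad\text{and hence}\qquad\mu([\xi,\xi+\ell])\le C_\ell f'(\xi).$$
If $\sigma(\mu)<s<\hat a$, summing (\ref{index}) over adjacent intervals gives the reverse of the last inequality, so $\sigma(f)\le s$. If $\sigma(f)<s<\hat a$, the region $|p-\xi|>L$ contributes at most $Ce^{-2(\hat a-s)L}f'(\xi)$ to the integral. For large $L$ the reverse inequality therefore holds with $\ell=2L$, so $\sigma(\mu)\le s$.

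(ii) If $m$ vanishes somewhere, it vanishes on a half line and (\ref{index}) never holds. Otherwise $m'/m$ decreases from a limit $2s_->0$ to a limit $-2s_+<0$, possibly infinite. Then (\ref{index}) holds for $s\ge\max s_\pm$. It fails for smaller $s$, as one sees by fixing $\xi$ and letting $\eta\to\pm\infty$.
\end{proof}

\section{Proof of Theorem \ref{necessary}}

By (\ref{J}) it is enough to prove that $\sigma(f)\le r(g)$. Let $g_\Lambda$ be the convolution of $g$ with the Fej\'er kernel $(1-\cos\Lambda x)/(\pi\Lambda x^2)$. It is a partner of $f$, and $g_\Lambda'(x)=\int_{-\Lambda}^{\Lambda}V(\lambda)e^{i\lambda x}d\lambda$ with $V$ continuous. So $g_\Lambda$ is entire, and
\begin{equation}\label{img}
\frac{\im g_\Lambda(x+iy)}y=\int\!\!\int_0^1V(\lambda)e^{i\lambda x}e^{(2t-1)y\lambda}\,dt\,d\lambda .
\end{equation}
Suppose this number equals $-d<0$ for some $x$ and some $y>0$. We claim that $\sigma(f)\le y$.

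Put $\ell=2\Lambda$. Fix a smooth function $\zeta$ which equals $1$ on $(-\infty,\Lambda]$ and $0$ on $[\ell,\infty)$. For $\eta\in\R$, apply (\ref{form}) with $u=f$, $v=g_\Lambda$ and
$$\hat\psi(\xi)=e^{y(\xi-\eta)-ix\xi}\,\zeta(\xi-\eta).$$
Consider the integral over $t$ and $\lambda$ as a function of $p$. For $p\le\eta$ it equals $-d\,e^{-2y(\eta-p)}$ by (\ref{img}). For $p\ge\eta+\ell$ it vanishes, since one of the points $p+t\lambda$ and $p-(1-t)\lambda$ is at least $p$. In between it is bounded independently of $\eta$. Positivity therefore gives
$$\int_{-\infty}^\eta e^{-2y(\eta-p)}f'(p)\,dp\le C\,(f(\eta+\ell)-f(\eta)).$$
The right side of (\ref{img}) is even in $y$. So the choice $\hat\psi(\xi)=e^{-y(\xi-\eta-\ell)-ix\xi}\zeta(\eta+\ell-\xi)$ gives in the same way
$$\int_{\eta+\ell}^\infty e^{-2y(p-\eta-\ell)}f'(p)\,dp\le C\,(f(\eta+\ell)-f(\eta)).$$
Every point of $[\xi,\xi+\ell]$ is within distance $|\xi-\eta|$ of $[\eta,\eta+\ell]$. Hence
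$$f(\xi+\ell)-f(\xi)\le\big(1+Ce^{2y|\xi-\eta|}\big)(f(\eta+\ell)-f(\eta))$$
for all $\xi$ and $\eta$, which proves the claim.

It follows that $g_\Lambda\in K_b$ whenever $0<b<\sigma(f)$. As $\Lambda\to\infty$, $g_\Lambda\to g$ pointwise and boundedly. Thus $g\in K_b$ for all such $b$. \qed

\section{Two estimates}

For $w(x)=\int W(\lambda)e^{i\lambda x}d\lambda$ and $s>0$, put
$$\|w\|_{(s)}=\int|W(\lambda)|\,e^{s|\lambda|}\min\{1,(s|\lambda|)^{-1}\}\,d\lambda .$$
The first lemma bounds a commutator by the operator which occurs in (\ref{lower}).

\begin{lemma}\label{wiener}
Let $F$ be a weight of rate $s>0$ with constant $M$. Let $u$ be real on $\R$ and analytic near $\overline{S_a}$, with $|u'(\xi+iy)|\le F(\xi)$ for $|y|\le a$. Let $v$ be real and $q\in\R$, and suppose
$$A=\max_{\kappa\in\{0,\pm2a\}}\|e^{\kappa(\cdot-q)}v'\|_{(s)}<\infty .$$
Then
$$|(\psi,[u(P),v(Q)]\psi)|\le MA\,\|F(P)^{1/2}\sech a(Q-q)\,\psi\|^2 .$$
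\end{lemma}

\begin{proof}
The hypothesis makes $v$ smooth and bounded with bounded derivatives. We may take $q=0$ and $\psi\in C_0^\infty$. Put $\phi=\sech(aQ)\psi$ and $z=tx+(1-t)y$. Passing from $\psi$ to $\phi$ multiplies the kernel (\ref{kernel}) by $\cosh ax\cosh ay$, which is the average of the four functions
$$e^{\pm a(x-y)},\qquad e^{\pm a(x+y)}=e^{\pm2az}e^{\pm a(1-2t)(x-y)} .$$
Each has the form $e^{\kappa z}e^{\vartheta(x-y)}$ with $\kappa\in\{0,\pm2a\}$ and $|\vartheta|\le a$. By Cauchy's theorem, multiplying $k_u(x-y)$ by $e^{\vartheta(x-y)}$ replaces $u'(p)$ by $u'(p+i\vartheta)$. Write $e^{\kappa z}v'(z)=\int W_\kappa(\lambda)e^{i\lambda z}d\lambda$ and compute as in (\ref{form}), with $\xi=p+t\lambda$. Each of the four terms is then at most
$$\int\!\!\int|W_\kappa(\lambda)|\Big(\int_0^1F(\xi-t\lambda)\,dt\Big)|\hat\phi(\xi)|\,|\hat\phi(\xi-\lambda)|\,d\xi\,d\lambda .$$
For $\lambda\ne0$ there is a real $t_0=t_0(\xi,\lambda)$ such that
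\begin{align*}
F(\xi-t\lambda)&\le M\min\{e^{2st|\lambda|}F(\xi),\ e^{2s(1-t)|\lambda|}F(\xi-\lambda)\}\\
&=Me^{s|\lambda|}\sqrt{F(\xi)F(\xi-\lambda)}\;e^{-2s|\lambda||t-t_0|}.
\end{align*}
The integral of the last factor over $t\in[0,1]$ is at most $\min\{1,(s|\lambda|)^{-1}\}$. The Schwarz inequality in $\xi$ finishes the proof.
\end{proof}

The second lemma says that smoothing changes a slowly varying member of $K_b$ very little, even far from the real axis.

\begin{lemma}\label{small}
For $0<\beta<1$ there are $C,\theta>0$, depending only on $\beta$, with the following property. Suppose $g\in K_b$ and $|g''|\le2\tau g'$, where $b\tau\le1$ and $2\tau\le a$. Then $g_1=g-\rho_a*g$ is analytic in $S_b$, and for $|y|\le\beta b$
$$|g_1'(x+iy)|+a|g_1(x+iy)|\le C\big((b\tau)^\theta+\tau/a\big)\,g'(x).$$
\end{lemma}

\begin{proof}
By scaling we may take $b=1$. Let $\beta'=(1+\beta)/2$ and fix $x_0$. Note that $g'(x)\le e^{2\tau|x-x_0|}g'(x_0)$. Thus $e^{-(z-x_0)^2}g''(z)$ is bounded by $C\tau g'(x_0)$ on $\R$, and by (\ref{harnack}) it is bounded by $Cg'(x_0)$ for $|\im z|\le\beta'$. The three lines theorem gives
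$$|g''(x_0+iy)|\le C\tau^\theta g'(x_0)\quad\text{for }|y|\le\beta,\qquad\theta=1-\beta/\beta'.$$
Integrate $g''$ horizontally from $x$ to $x-t$, and then vertically. For $z=x+iy$ and real $t$ this yields
$$|g'(z-t)-g'(x)|\le C(\tau^\theta+\tau|t|)\,e^{2\tau|t|}g'(x).$$
Since $\rho_a$ is even with integral one,
\begin{align*}
g_1'(z)&=\int\rho_a(t)\,(g'(z)-g'(z-t))\,dt,\\
g_1(z)&=\int\rho_a(t)\int_0^t(g'(z-t')-g'(x))\,dt'\,dt .
\end{align*}
The result follows because $\rho_a(t)e^{2\tau|t|}\le2ae^{-a|t|}$.
\end{proof}

\section{The range of the Kato conjecture}

From now on $\gamma(x)=\pi^{-1/4}e^{-x^2/2}$.

\begin{proof}[Proof of Theorem \ref{onesided}]
Fix $0<a<r(f)$ and $\sigma(f)<s<b_1<b$. Then $f'$ is a weight of rate $s$. The constants below depend only on $f,a,s,b_1,b$. Write $g=g_0+g_1$ with $g_0=\rho_a*g$, and put
$$D(\psi)=\int g'(q)\,\|f'(P)^{1/2}\sech a(Q-q)\,\psi\|^2dq .$$
By (\ref{lower}) and (\ref{smooth}), $(\psi,i[f(P),g_0(Q)]\psi)\ge cD(\psi)$.

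By Lemma \ref{small}, $|g_1'(x+iy)|\le\eta g'(x)$ for $|y|\le b_1$, where $\eta=\eta(\delta)\to0$ as $\delta\to0$. Define $v_q$ by
$$v_q'(x)=\gamma(x-q)^2g_1'(x),\qquad v_q(-\infty)=0.$$
Then $\int\|v_q\|_\infty dq<\infty$ and $g_1=\int v_q\,dq+\text{const}$. For $\delta\le1$, $\kappa\in\{0,\pm2a\}$ and $z=x+iy$ with $|y|\le b_1$,
$$|e^{\kappa(z-q)}v_q'(z)|\le C\eta\,g'(q)\,e^{-|x-q|}.$$
So the Fourier transform of this function is at most $C\eta g'(q)e^{-b_1|\lambda|}$, and its norm $\|\cdot\|_{(s)}$ is at most $C\eta g'(q)$. By (\ref{harnack}), Lemma \ref{wiener} applies with $F=f'$ and $u$ a constant multiple of $f$. Integrating over $q$ we get
$$|(\psi,[f(P),g_1(Q)]\psi)|\le C\eta D(\psi).$$
Thus $K\ge0$ if $\delta$ is small.

Now take $g(x)=T_\epsilon(\hat bx)$, with $T_\epsilon$ from (\ref{T}). It has $r(g)=b$ and $|g''|\le2\epsilon\hat bg'$, so it is a partner of $f$ for small $\epsilon$. Since $b>\sigma(f)$ was arbitrary, Theorem \ref{necessary} gives the last assertion.
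\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
By Theorem \ref{necessary}, $\sigma(f)<\infty$. Assume (c), and let $b=\sigma(f)$. Every partner lies in $K_b$ by Theorem \ref{necessary}. Since $f\in K_{\hat b}$, every non-constant member of $K_b$ is a partner by Kato's theorem. This is (b), and $b$ is unique because the classes $K_b$ are distinct.

Assume (b). Then $\tanh\hat bx$ is a partner, and it has index $\hat b$. So $r(f)\ge\hat b$ by Theorem \ref{necessary}, which gives (a).

Assume (a). Then $r(f)>0$, and $r(f)\sigma(f)\ge\pi/2$ by the last assertion of Theorem \ref{onesided}. The opposite inequality is in Lemma \ref{indexlemma}. This is (c).
\end{proof}

By Theorem \ref{necessary}, the conjecture is true for partners with $\sigma(f)\sigma(g)\ge\pi/2$. The constant cannot be lowered, even for purely exponential tails.

\begin{proposition}
Let $s,t>0$ and $st<\pi/2$. There are partners with $f'\asymp e^{-2s|\xi|}$, $g'\asymp e^{-2t|x|}$ and $r(f)r(g)<\pi/2$.
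\end{proposition}

\begin{proof}
Choose $a>t$ and $b>s$ with $ab<\pi/2$. Define $f$ by (\ref{rep}) with $d\mu=e^{-2s|p|}dp$. Then $f'\asymp e^{-2s|\xi|}$, and $r(f)=a$ because the density is not analytic. Let
$$g(x)=\tanh tx+\epsilon\,\frac{e^{-x^2}}{x^2+b^2},\qquad\epsilon>0 .$$
Apply (\ref{lower}) and Lemma \ref{wiener} with $t$ in place of $a$. Since $b>s$, the number $A$ belonging to the second summand is finite, and it is proportional to $\epsilon$. So for small $\epsilon$ we have $K\ge0$, and also $g'\asymp e^{-2t|x|}$. The pole at $ib$ shows that $r(g)\le b$.
\end{proof}

\section{Proof of Theorems \ref{logconcave} and \ref{criterion}}

The main step is the following statement.

\begin{proposition}\label{semi}
For each $\epsilon\in(0,1]$ there is a $\delta(\epsilon)>0$ such that $K\ge0$ whenever $\sigma,\tau>0$ and
$$\sigma\tau\le\delta(\epsilon),\quad|f''|\le2\sigma f',\quad|g''|\le2\tau g',\quad f\in K_{(1+\epsilon)\tau},\quad g\in K_{(1+\epsilon)\sigma}.$$
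\end{proposition}

We will compare $K$ with the commutator of a pair to which Kato's theorem applies. Let $\alpha=\sqrt{\pi/2}$, so that $\hat\alpha=\alpha$. Put $\chi_q=\sech\alpha(Q-q)$ and $\gamma_q=\gamma(Q-q)$. For bounded, positive, integrable $F$ and $G$ define
$$N_{F,G}(\psi)=\int G(q)\,\|F(P)^{1/2}\chi_q\psi\|^2dq .$$
If $f'=F$ and $g'=G$, then (\ref{kato}) and (\ref{smooth}) give
\begin{equation}\label{base}
(\psi,i[(\rho_\alpha*f)(P),(\rho_\alpha*g)(Q)]\psi)=\frac\alpha2N_{F,G}(\psi).
\end{equation}
By (\ref{J}) it follows that
\begin{equation}\label{sym}
N_{F,G}(\psi)=N_{G,F}(J\psi).
\end{equation}
We abbreviate $\|\psi\|_F=\|F(P)^{1/2}\psi\|$.

\begin{lemma}\label{norm}
Let $0<\epsilon\le1$, $0<h\le1/2$ and $a=(1+\epsilon/2)h$. Let $F$ and $G$ be weights of rate $h$ with constant $1$. The following hold, with $C$ depending only on $\epsilon$.

(i) If $w$ is analytic near $\overline{S_a}$ and $|w(x+iy)|\le Ae^{|x-q|}$ for $|y|\le a$, then
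$$\|\gamma_qw(Q)\psi\|_F\le CA\|\chi_q\psi\|_F .$$

(ii) For $0<c\le1$ and $q'\in\R$,
$$\|\sech c(Q-q')\,\psi\|_F^2\le C\int e^{-2c|q-q'|}\|\chi_q\psi\|_F^2\,dq .$$

(iii) Let $u$ and $v$ be bounded and real. Suppose that for all $q$ and $\psi$
$$\|\gamma_qv(Q)\psi\|_F\le\eta G(q)\|\chi_q\psi\|_F,\qquad\|\gamma_qu(Q)\psi\|_G\le\eta F(q)\|\chi_q\psi\|_G .$$
Then $|(\psi,[u(P),v(Q)]\psi)|\le2\eta^2N_{F,G}(\psi)$.
\end{lemma}

\begin{proof}
(i) First let $w_0$ be analytic near $\overline{S_a}$ with $|w_0|\le1$ on $\overline{S_a}$. Let $E_j$ be the spectral projection of $P$ for $[j/h,(j+1)/h)$. By Cauchy's theorem, for $y=\pm a$,
$$E_jw_0(Q)E_k=E_je^{-yP}w_0(Q-iy)e^{yP}E_k .$$
Choosing the sign of $y$ we get $\|E_jw_0(Q)E_k\|\le Ce^{-(1+\epsilon/2)|j-k|}$. On the $j$th interval $F\asymp F(j/h)$, and $F(j/h)\le e^{2|j-k|}F(k/h)$. Schur's test now gives $\|w_0(Q)\phi\|_F\le C\|\phi\|_F$. Apply this to $\phi=\chi_q\psi$ and the function $\gamma(z-q)w(z)\cosh\alpha(z-q)$, which is bounded by $CA$ on $\overline{S_a}$.

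(ii) Let $(U\phi)(p,q)=\widehat{\gamma_q\phi}(p)$. Plancherel's theorem gives
$$\int|U\phi(p,q)|^2dq=(\gamma^2*|\hat\phi|^2)(p).$$
Since $F\le C\,F*\gamma^2$, we obtain $\|\phi\|_F^2\le C\int\|\gamma_q\phi\|_F^2dq$. Take $\phi=\sech c(Q-q')\psi$ and use (i), noting that $|\sech c(x+iy-q')|\le Ce^{-c|q-q'|}e^{|x-q|}$ for $|y|\le a$.

(iii) The map $U$ is an isometry into $L^2(\R^2)$. Since $\hat\gamma=\gamma$, we have $|U\phi(p,q)|=|UJ\phi(q,p)|$. The first hypothesis gives
$$\int\!\!\int|Uv(Q)\psi|^2\,\frac{F(p)}{G(q)}\,dp\,dq\le\eta^2N_{F,G}(\psi).$$
The second, applied to $J\psi$, gives with (\ref{sym})
$$\int\!\!\int|Uu(P)\psi|^2\,\frac{G(q)}{F(p)}\,dp\,dq\le\eta^2N_{F,G}(\psi).$$
By the Schwarz inequality, $|(u(P)\psi,v(Q)\psi)|\le\eta^2N_{F,G}(\psi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{semi}]
After a dilation, $\sigma=\tau=h$ with $h$ small. Then $F=f'$ and $G=g'$ are weights of rate $h$ with constant $1$. Let $a=(1+\epsilon/2)h$ and $N=N_{F,G}(\psi)$. All constants will depend only on $\epsilon$. Write
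$$f=f_0+f_1,\quad g=g_0+g_1,\qquad f_0=\rho_\alpha*f,\quad g_0=\rho_\alpha*g .$$
By Lemma \ref{small}, for $z=x+iy$ with $|y|\le a$,
\begin{equation}\label{eta}
|f_1(z)|+|f_1'(z)|\le\eta F(x),\qquad|g_1(z)|+|g_1'(z)|\le\eta G(x),
\end{equation}
where $\eta\le C(h^{2\theta}+h)$. We split $(\psi,K\psi)$ into four terms. The pair $\{f_0,g_0\}$ contributes $\alpha N/2$ by (\ref{base}). By (\ref{eta}) and parts (i) and (iii) of Lemma \ref{norm}, the pair $\{f_1,g_1\}$ contributes at most $C\eta^2N$ in absolute value.

For the pair $\{f_1,g_0\}$ we localize $g_0$ on the scale $1/h$. Write $g_0=\int v_{q'}\,dq'+\text{const}$, where
$$v_{q'}'(x)=h\,\gamma(h(x-q'))^2g_0'(x),\qquad v_{q'}(-\infty)=0 .$$
We have $g_0'=\rho_\alpha*g'$ and $g_0''=\rho_\alpha*g''$, and $|\rho_\alpha(t+iy)|\le C\rho_\alpha(t)$ for $|y|\le h$. Hence for such $y$
$$|g_0'(x+iy)|\le CG(x),\qquad|g_0''(x+iy)|\le ChG(x).$$
Let $w(z)=e^{\kappa(z-q')}v_{q'}'(z)$ with $\kappa\in\{0,\pm2a\}$. It follows that for $|y|\le h$
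$$|w(x+iy)|+h^{-1}|w'(x+iy)|\le ChG(q')\,e^{-h|x-q'|}.$$
We use the inequality $\|\hat\phi\|_1\le C\|\phi\|_2^{1/2}\|\phi'\|_2^{1/2}$ for the two functions $\phi=w(\cdot\pm ih)$. It gives $\|w\|_{(h)}\le ChG(q')$. Now Lemma \ref{wiener} with $u=f_1/\eta$, followed by Lemma \ref{norm}(ii), yields
\begin{align*}
|(\psi,[f_1(P),g_0(Q)]\psi)|&\le C\eta\int hG(q')\,\|\sech a(Q-q')\,\psi\|_F^2\,dq'\\
&\le C\eta\int\Big(\int hG(q')e^{-2a|q-q'|}dq'\Big)\|\chi_q\psi\|_F^2\,dq .
\end{align*}
Since $2a-2h=\epsilon h$, the inner integral is at most $2G(q)/\epsilon$. So this term is at most $C\eta N$. By (\ref{J}) and (\ref{sym}), the same bound holds for the pair $\{f_0,g_1\}$.

Altogether $(\psi,K\psi)\ge(\alpha/2-C\eta-C\eta^2)N$, which is non-negative for small $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\Gamma(t)$ be the smallest of the number $\max\{1,\sqrt{\pi/2t}\,\}$ and the numbers $1+1/n$, where $n$ runs over the positive integers with $t\le\min\{\delta(1/n),1/n\}$. This function has the properties listed in the introduction. If $\Gamma(\sigma\tau)$ is the first number, then $r(f)r(g)\ge\pi/2$ and Kato's theorem applies. Otherwise Proposition \ref{semi} applies.
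\end{proof}

\begin{proof}[Proof of Theorem \ref{logconcave}]
By Lemma \ref{indexlemma}(ii) both indices are positive, so $R$ is well defined. The first assertion is Theorem \ref{necessary}. If $R\ge1$, both indices are finite, and the same lemma gives $|f''|\le2\sigma(f)f'$ and $|g''|\le2\sigma(g)g'$. The second assertion now follows from Theorem \ref{criterion}.
\end{proof}

\section{Proof of Theorem \ref{exact}}

Necessity is Theorem \ref{necessary}, so assume (\ref{crossed}). After a dilation, $r(f)=r(g)=h$ with $h$ small. We first reduce the problem to a single pair. Put $F(x)=e^{-2h|x|}$, and let $u$ be the odd function with $u'=\rho_{\hat h}*F$.

Let $m$ be the log-concave density which represents $f$. Since $\sigma(f)\le h<\hat h$, Lemma \ref{indexlemma} gives $|m'|\le2hm$. Together with the concavity of $\log m$, this implies $m''\le4h^2m$ in the sense of distributions. Hence
$$m=F*\omega,\qquad\text{where}\quad\omega=(4h^2m-m'')/(4h)$$
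is a finite positive measure. Thus $f=2u*\omega+\text{const}$. The function $g$ has the same form, so it suffices to prove that $i[u(P),u(Q)]\ge0$.

This time we choose the comparison function to have exactly the same tails as $u$. Let
$$c_1=\frac{\varphi(2ih^2)}{\varphi(2i\alpha h)}=1+O(h^2),\qquad c_2=\frac{1-c_1}h=O(h),\qquad m_0=c_1F+c_2\rho_\alpha .$$
For small $h$ we have $F/2\le m_0\le2F$. Let $u_0$ be the odd function with $u_0'=\rho_\alpha*m_0$, and put $v=u-u_0$ and $N=N_{F,F}(\psi)$. By (\ref{base}),
\begin{equation}\label{main}
(\psi,i[u_0(P),u_0(Q)]\psi)=\frac\alpha2N_{m_0,m_0}(\psi)\ge\frac\alpha8N .
\end{equation}
We have $v'(x)=\int V(\lambda)e^{i\lambda x}d\lambda$ with
$$V(\lambda)=\frac{2h}\pi\,\frac{\varphi(h\lambda)-c_1\varphi(\alpha\lambda)}{\lambda^2+4h^2}-\frac{c_2}{2\pi}\,\varphi(\alpha\lambda)^2 .$$
The choice of $c_1$ removes the poles at $\pm2ih$, and the choice of $c_2$ makes $V(0)=0$. So $V$ is analytic near $\overline{S_1}$, and on that strip
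\begin{equation}\label{V}
|V(\lambda)|\le Ch\,\frac{1+h|\lambda|}{1+|\lambda|^2}\,e^{-h|\operatorname{Re}\lambda|}.
\end{equation}
This bound is read off from the formula for $|\lambda|\ge1$, and follows from the maximum principle for $|\lambda|\le1$. Below we use Lemma \ref{norm} with $\epsilon=1$ and $G=F$.

For $|\kappa|\le1$, multiplying $v'$ by $e^{\kappa x}$ replaces $V(\lambda)$ by $V(\lambda+i\kappa)$. So (\ref{V}) gives $\|e^{\kappa x}v'\|_{(h)}\le Ch$. Also $|u_0'(\xi+iy)|\le CF(\xi)$ for $|y|\le h$. Lemma \ref{wiener} with $a=s=h$ and Lemma \ref{norm}(ii) therefore give
$$|(\psi,[u_0(P),v(Q)]\psi)|\le Ch\,\|\sech(hQ)\psi\|_F^2\le ChN .$$
By (\ref{J}) and (\ref{sym}), the same bound holds for $[v(P),u_0(Q)]$.

It remains to treat $[v(P),v(Q)]$. Since $V(0)=0$ and $v$ is odd,
$$e^{\pm x}v(x)=\int\frac{V(\lambda\pm i)}{i(\lambda\pm i)}\,e^{i\lambda x}d\lambda .$$
We have $\|e^{i\lambda Q}\phi\|_F\le e^{h|\lambda|}\|\phi\|_F$, so (\ref{V}) yields $\|e^{\pm Q}v(Q)\phi\|_F\le Ch\|\phi\|_F$. Take $\phi=\gamma_qe^{\mp Q}\psi$, with $\pm$ the sign of $q$. By Lemma \ref{norm}(i),
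$$\|\gamma_qv(Q)\psi\|_F\le Che^{-|q|}\|\chi_q\psi\|_F\le ChF(q)\|\chi_q\psi\|_F .$$
Lemma \ref{norm}(iii) now gives $|(\psi,[v(P),v(Q)]\psi)|\le Ch^2N$. Combining these estimates with (\ref{main}), we find
$$(\psi,i[u(P),u(Q)]\psi)\ge\Big(\frac\alpha8-Ch\Big)N\ge0$$
for small $h$. \qed

\end{document}
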